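\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage[title]{appendix}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,anchorcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\Va}{V^{\mathrm{amb}}}
\newcommand{\Vs}{V^{\mathrm{stat}}}

\title{Ambiguous Persuasion with Multiple Priors:\\ The Exact Scope of the No-Gain Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender and a receiver have maxmin expected utility (MEU) preferences, and the receiver responds to the sender's information structure with an ex-ante optimal plan. Ambiguous information structures are known to be worthless to the sender when the prior is unique, or when there are two states and two actions. This paper determines, for every set of priors and every number of actions, whether this no-gain conclusion holds for all payoffs. With three or more actions, it holds if and only if the extreme priors have disjoint supports. With two actions, exactly two further families of sets qualify. In every game, ambiguity multiplies the sender's nonnegative payoff by at most the exponential of the Hilbert diameter of the set of priors, and this bound is sharp. I also characterize the no-gain conclusion when the players hold different sets of priors.
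\end{abstract}

\newpage
\section{Introduction}

Can a sender who commits to an information structure do better by making it ambiguous? \citet*{bll} show that they can when both players have MEU preferences \citep{gs} and the receiver re-optimizes after updating. \citet{chengA} shows that the benefit vanishes once the receiver follows an ex-ante optimal plan: every ambiguous experiment is then matched by an ordinary statistical experiment.

That theorem assumes a single prior, so the players face no ambiguity until the sender creates some. \citet{chengB} allows a common set of priors, recovers the no-gain conclusion for two states and two actions, and leaves the general case open. This paper settles it. The following example shows that the conclusion can fail.

\begin{example}\label{ex}
A project is good ($\omega_1$), harmful ($\omega_2$), or mediocre ($\omega_3$). The players know only that $\omega_1$ is at least as likely as $\omega_2$. Each therefore values a vector $z$ of state-contingent payoffs at $\min\{z_1,(z_1+z_2)/2,z_3\}$. The payoffs of a manager (the sender) and an investor (the receiver), in that order, are:
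\begin{center}
\begin{tabular}{cccc}
 & $\omega_1$ & $\omega_2$ & $\omega_3$\\ \hline
Fund & $6,\,2$ & $0,\,-6$ & $4,\,0$\\
Decline & $3,\,-1$ & $4,\,2$ & $0,\,1$
\end{tabular}
\end{center}
\end{example}

Let $\pi_1$ recommend Fund with probabilities $(\frac13,0,1)$ in the three states, and let $\pi_2$ do so with probabilities $(1,\frac12,1)$. If obeyed, each gives the sender $4$ and the receiver $0$. Suppose the sender leaves it ambiguous which one is used. Consider the distribution that puts weight $\frac37$ on $\pi_1$ with the prior $(1,0,0)$, and weight $\frac47$ on $\pi_2$ with the prior $(\frac12,\frac12,0)$. Under it, every plan other than obedience gives the receiver a negative payoff. Obedience is thus the unique best response, and the sender obtains $4$.

No statistical experiment does as well. To give the sender $4$, it must always recommend Fund in $\omega_3$, and the probabilities $e_1$ of Decline in $\omega_1$ and $e_2$ of Fund in $\omega_2$ must satisfy $3e_1+4e_2\le2$. Obedience then gives the receiver the vector $(2-3e_1,\,2-8e_2,\,0)$, which is worth $0$. The receiver earns more by ignoring the message with a small probability, and in that event declining (if $e_1<\frac23$) or tossing a fair coin (if $e_1=\frac23$).

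The gain arises because the receiver's worst case pairs different experiments with different priors. The main result, Theorem \ref{main}, identifies exactly when the sender can exploit such a pairing. With at least three actions, the no-gain conclusion holds for all payoffs if and only if there is a partition of the states such that beliefs are unambiguous within each cell and completely ambiguous across cells. With two actions, it also holds for two further families of sets of priors, and for no others.

Theorem \ref{bound} gives a sharp bound on the gain in terms of the disagreement among priors about odds. Theorem \ref{hetero} extends the characterization to players with different sets of priors. Each of the three contains the theorem of \citet{chengA} as its single-prior case.

Section \ref{lit} discusses related work, Section \ref{model} sets up the game, and Section \ref{results} contains the results. Section \ref{disc} comments on their scope.

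\subsection{Related Literature}\label{lit}

The model extends Bayesian persuasion \citep{kg}, and the closest papers are \citet{chengA,chengB}. The saddle-point approach to the receiver's problem is from the first. The model with a common set of priors, the revelation principle, and Lemma \ref{obey} below are from the second. My treatment of two actions and a segment of priors follows the idea of its two-state proof.

\citet*{ckmr} study the ex-ante formulation under smooth ambiguity preferences, mainly with a single prior, and also discuss ambiguity about the state. They obtain gains by splitting an experiment in two, and my constructions also use two experiments. Their gains under a single prior require a non-MEU sender and at least three actions. Example \ref{ex} needs neither.

\citet{kosterina} studies a sender who does not know the receiver's prior, and \citet{ac} study players with different single priors. Both consider statistical experiments only. Finally, the sets of priors singled out by Theorem \ref{main} for three or more actions are rectangular in the sense of \citet{es}. Rectangularity is not enough, however: the set in Example \ref{ex} is rectangular for the partition $\{\{\omega_1,\omega_2\},\{\omega_3\}\}$.

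\section{The Ex-Ante Formulation with Multiple Priors}\label{model}

The set of states $\Omega$ and the set of actions $A$ are finite, with $|A|\ge2$. Player $i\in\{s,r\}$ has a payoff function $u_i(a,\omega)$ and a closed convex set of priors $P_i\subseteq\Delta(\Omega)$ that contains a prior with full support. In the main case the players share a set $P_s=P_r=P$. The support requirement then amounts to deleting the states that no prior charges.

A \emph{statistical experiment} is a map $\pi:\Omega\to\Delta(M)$, where $M$ is any finite set of messages. An \emph{ambiguous experiment} is a nonempty closed convex set $\Pi$ of such maps. The sender commits to $\Pi$, the receiver chooses a plan $f:M\to\Delta(A)$, and player $i$ obtains
\[
U_i(\Pi,f)=\min_{p\in P_i}\min_{\pi\in\Pi}\sum_{\omega,m,a}p(\omega)\pi(m|\omega)f(m)(a)u_i(a,\omega).
\]
With ties broken in the sender's favor, the value of ambiguous persuasion is
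\[
\Va=\sup\bigl\{U_s(\Pi,f): f\text{ maximizes }U_r(\Pi,\cdot)\bigr\}.
\]
Let $\Vs$ be the same supremum over singletons $\Pi=\{\pi\}$. The sender \emph{gains} if $\Va>\Vs$.

Composing every experiment in $\Pi$ with a best response $f$ leaves payoffs unchanged and creates no new deviations. I therefore take $M=A$, and call $\Pi$ \emph{obedient} if following the recommendations is a best response. Write $U_i(\Pi)$ for the resulting payoffs, and define vectors in $\R^\Omega$ by
\[
u_a=u_r(a,\cdot),\qquad r_\pi(\omega)=\sum_a\pi(a|\omega)u_r(a,\omega),\qquad s_\pi(\omega)=\sum_a\pi(a|\omega)u_s(a,\omega).
\]
A \emph{worst-case prior} for $\pi$ is a minimizer of $p\cdot r_\pi$ over $P_r$. Let $p\otimes\pi$ denote the distribution $p(\omega)\pi(a|\omega)$ on $\Omega\times A$. A distribution $\mu$ on $\Omega\times A$ is \emph{Bayes obedient} if $\mu(\cdot,a)\cdot(u_a-u_{a'})\ge0$ for all $a,a'$.

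\begin{lemma}[\citealp{chengB}]\label{obey}
An ambiguous experiment $\Pi$ is obedient if and only if there is a Bayes obedient finite mixture
\begin{equation}\label{mix}
\mu=\sum_k\lambda_k\,p_k\otimes\pi_k,\qquad \lambda_k>0,\quad p_k\in P_r,\quad \pi_k\in\Pi,
\end{equation}
such that $p_k\cdot r_{\pi_k}=U_r(\Pi)$ for every $k$. A statistical experiment $\pi$ is obedient if and only if $p\otimes\pi$ is Bayes obedient for some worst-case prior $p$.
\end{lemma}

\begin{proof}
The receiver maximizes over plans the minimum of a bilinear payoff over the compact convex set $C=\co\{p\otimes\pi:p\in P_r,\pi\in\Pi\}$. By the minimax theorem, obedience is optimal if and only if it forms a saddle point with some $\mu\in C$. This means that $\mu$ is Bayes obedient and minimizes the payoff from obedience. A mixture is a minimizer exactly when each of its terms is. If $\Pi=\{\pi\}$, then $C=\{p\otimes\pi:p\in P_r\}$.
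\end{proof}

It follows that the set of obedient statistical experiments is compact, so $\Vs$ is attained. Given \eqref{mix}, write $\bar p=\sum_k\lambda_kp_k$ and $v=U_r(\Pi)$. When $A=\{0,1\}$, a distribution $\mu$ with marginal $p$ on $\Omega$ is Bayes obedient if and only if
\begin{equation}\label{two}
\sum_{\omega,a}\mu(\omega,a)u_a(\omega)\ \ge\ \max\{p\cdot u_0,\ p\cdot u_1\}.
\end{equation}

\section{When There Are No Gains from Ambiguous Persuasion}\label{results}

Call $P$ \emph{partitional} if $P=\co\{\rho_1,\dots,\rho_m\}$ for priors $\rho_j$ with pairwise disjoint supports $E_j$, its \emph{cells}. Singletons and $\Delta(\Omega)$ are the two extreme cases. Call $P$ \emph{shifted partitional} if
\[
P=t\rho_0+(1-t)\co\{\rho_1,\dots,\rho_m\},
\]
where $t\in(0,1)$ and $\rho_0,\dots,\rho_m$ have pairwise disjoint supports $E_0,\dots,E_m$.

\begin{theorem}\label{main}
Fix $\Omega$, $A$, and a common set of priors $P$. Then $\Va=\Vs$ for all payoff functions $u_s,u_r$ if and only if
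\begin{enumerate}[(i)]
\item $P$ is partitional, or
\item $|A|=2$, and $P$ is a line segment or is shifted partitional.
\end{enumerate}
\end{theorem}

If every prior in a partitional or shifted partitional set has full support, the set is a singleton. This gives the following corollary, whose last statement shows that the binary result of \citet{chengB} cannot be extended to any larger number of states or actions.

\begin{corollary}\label{cor}
Suppose that $P$ is not a singleton and all its priors have full support. Then the sender gains for some payoffs if and only if $|A|\ge3$ or $\dim P\ge2$. Hence, for $|\Omega|\ge2$, the no-gain conclusion holds for all sets of priors and all payoffs if and only if $|\Omega|=|A|=2$.
\end{corollary}

The proof has two parts. For sufficiency, I assemble an obedient statistical experiment from members of $\Pi$, using a possibly different member on each cell. For necessity, I look at two states charged by one exposed prior, since the sender can be given any linear objective on such a pair. If the two probabilities vary over a two-dimensional set, two actions produce a gain. If this never happens, $P$ has one of the three forms in the theorem, and a third action produces a gain unless $P$ is partitional.

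\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of sufficiency]
Let $\Pi$ be obedient and take $\mu$ as in \eqref{mix}. In each case I find a statistical experiment $\pi$ that is obedient with worst-case prior $\bar p$ and gives the sender at least $U_s(\Pi)$.

\emph{Partitional $P$.} On each cell with $\bar p(E_j)>0$, set
\[
\pi=\sum_k\frac{\lambda_kp_k(E_j)}{\bar p(E_j)}\,\pi_k ,
\]
and on the other cells set $\pi=\pi_1$. Then $\bar p\otimes\pi=\mu$. We have $\rho_j\cdot r_{\pi_k}\ge v$ for all $j,k$, with equality when $p_k(E_j)>0$. So $\rho_j\cdot r_\pi\ge v$, with equality when $\bar p(E_j)>0$. Thus $\bar p$ is a worst-case prior and $\pi$ is obedient. On each cell $\pi$ agrees with a member of $\Pi$. Hence $q\cdot s_\pi\ge U_s(\Pi)$ for every $q\in P_s$ supported in one cell, which covers all extreme points of $P$.

\smallskip
In the two remaining cases $|A|=2$. By \eqref{two}, $\pi$ is obedient as soon as $\bar p$ is a worst-case prior for it and $\bar p\cdot r_\pi\ge v$.

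\emph{A segment $P=[p,p']$.} If the numbers $(p-p')\cdot r_{\pi_k}$ all have the same strict sign, then every $p_k$ is the same endpoint, and we take $\pi=\pi_1$. Otherwise some convex combination $\pi$ of the $\pi_k$ has $(p-p')\cdot r_\pi=0$, and every prior is a worst case for it. In both cases $\pi\in\Pi$, so $\bar p\cdot r_\pi\ge v$ and the sender obtains at least $U_s(\Pi)$.

\emph{Shifted partitional $P$.} Let $z_k=\min_{j\ge1}\rho_j\cdot r_{\pi_k}$, so that $v=t\rho_0\cdot r_{\pi_k}+(1-t)z_k$ for every $k$. Let $k'$ maximize $z_k$, and let $k^*$ maximize $\rho_0\cdot s_{\pi_k}$. Set $\pi=\pi_{k^*}$ on $E_0$. If $j\ge1$ and $\bar p(E_j)>0$, some $k$ has $p_k(E_j)>0$, and then
\[
\rho_j\cdot r_{\pi_k}=z_k\le z_{k'}\le\rho_j\cdot r_{\pi_{k'}}.
\]
On such a cell, let $\pi$ be a convex combination of $\pi_k$ and $\pi_{k'}$ with $\rho_j\cdot r_\pi=z_{k'}$. On the remaining cells set $\pi=\pi_{k'}$. Then $\bar p$ is a worst-case prior and $\bar p\cdot r_\pi=t\rho_0\cdot r_{\pi_{k^*}}+(1-t)z_{k'}\ge v$. For each $j\ge1$, the choice of $k^*$ gives
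\[
\bigl(t\rho_0+(1-t)\rho_j\bigr)\cdot s_\pi\ \ge\ \min_k\bigl(t\rho_0+(1-t)\rho_j\bigr)\cdot s_{\pi_k}\ \ge\ U_s(\Pi).\qedhere
\]
\end{proof}

Necessity rests on four lemmas. The first reduces the task to designing the receiver's problem. Fix $u_r$ and nonempty sets $G(\omega)\subseteq A$, and call $\pi$ \emph{admissible} if $\pi(G(\omega)|\omega)=1$ for all $\omega$. Say that $(u_r,G)$ \emph{separates on} $T\subseteq\Omega$ if there are admissible $\pi_1,\pi_2$, a number $\theta$, and a function $\ell(\pi)=\sum_{\omega\in T}\sum_ae(a,\omega)\pi(a|\omega)$ such that
\begin{itemize}
\item $\co\{\pi_1,\pi_2\}$ is obedient and $\ell(\pi_1),\ell(\pi_2)\ge\theta$;
\item every admissible obedient statistical experiment $\pi$ has $\ell(\pi)<\theta$.
\end{itemize}
Separation is preserved if we add inadmissible actions that duplicate an existing action for the receiver.

Recall that $q$ is an \emph{exposed} point of a convex set if it is the unique minimizer of some linear function on the set. I use Straszewicz's theorem: the exposed points of a compact convex set in $\R^n$ are dense among its extreme points \citep[Theorem 18.6]{rock}. In particular, every state is charged by an exposed point of $P_s$.

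\begin{lemma}\label{sender}
If $(u_r,G)$ separates on a subset of the support of an exposed point $q$ of $P_s$, then the sender gains for some $u_s$.
\end{lemma}

\begin{proof}
Choose $h\in\R^\Omega$ with $q\cdot h=0<p\cdot h$ for all $p\in P_s\setminus\{q\}$. Let
\[
u_s(a,\omega)=Nh(\omega)+\mathbf 1_{\{\omega\in T\}}\frac{e(a,\omega)}{q(\omega)}-K\,\mathbf 1_{\{a\notin G(\omega)\}},\qquad N,K>0.
\]
By compactness, there is $\theta'<\theta$ such that $\ell<\theta'$ on all admissible obedient statistical experiments. The sender's payoff from an admissible $\pi$ does not depend on $K$. It tends to $\ell(\pi)$ as $N\to\infty$, because the minimizing priors tend to $q$. Fix $N$ such that both $\pi_1$ and $\pi_2$ give more than $\theta'$. Then $\Va>\theta'$ for every $K$.

Suppose that $\Vs\ge\theta'$ along a sequence $K\to\infty$, and let $\pi$ be a limit point of optimal statistical experiments. Then $\pi$ is obedient. Evaluating the sender's payoffs at a full-support prior shows that $\pi$ is admissible. Evaluating them at $q$ shows that $\ell(\pi)\ge\theta'$, a contradiction.
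\end{proof}

Call two states \emph{linked} if some exposed point of $P_s$ charges both. For states $i\ne j$, let $D_{ij}=\{(p(i),p(j)):p\in P_r\}\subseteq\R^2$.

\begin{lemma}\label{struct}
Let $P_s=P_r=P$. If $\dim D_{ij}\le1$ for all linked $i,j$, then $P$ is a segment, partitional, or shifted partitional.
\end{lemma}

\begin{proof}
Let $E_0$ be the set of states whose probability is constant on $P$, and let $t$ be their total probability. On the other states, the relation $\dim D_{ij}\le1$ says that $p(j)$ is a nonconstant affine function of $p(i)$. It therefore defines equivalence classes $E_1,\dots,E_m$. If $m\le1$, then $P$ is a point or a segment.

Let $m\ge2$, so that $t<1$. By hypothesis, each exposed point charges exactly one of $E_1,\dots,E_m$, and each class is charged by some exposed point. So for $j\ge1$, the projection of $P$ onto $\R^{E_j}$ is one-dimensional and contains $0$. It thus consists of multiples of some $\rho_j\in\Delta(E_j)$. The exposed points are then exactly $t\rho_0+(1-t)\rho_j$ for $j=1,\dots,m$, where $t\rho_0$ is the common restriction of the priors to $E_0$. Their convex hull is $P$.
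\end{proof}

The next two lemmas construct the games. Their proofs are in Appendix \ref{games}.

\begin{lemma}\label{twoact}
If $\dim D_{12}=2$, then some $(u_r,G)$ with two actions separates on $\{1,2\}$.
\end{lemma}

\begin{lemma}\label{threeact}
If $D_{12}=[b,c]$ with $b_1,c_1>0$ and $b_2/b_1<c_2/c_1$, then some $(u_r,G)$ with three actions separates on $\{1,2\}$.
\end{lemma}

\begin{proof}[Proof of necessity]
Suppose that the sender gains for no payoffs. By Lemmas \ref{sender} and \ref{twoact}, $\dim D_{ij}\le1$ for all linked pairs. Lemma \ref{struct} then completes the proof for $|A|=2$.

Let $|A|\ge3$ and suppose that $P$ is not partitional. If $P=[p,p']$, then $p$ and $p'$ charge a common state, say $1$. Since $p\ne p'$, after relabeling some state $2$ satisfies $p(2)/p(1)<p'(2)/p'(1)$. These states are linked through $p'$. If instead $P$ is shifted partitional, then $m\ge2$, and we take $1\in E_0$ and $2\in E_1$. These states are linked through $t\rho_0+(1-t)\rho_1$. In both cases Lemmas \ref{sender} and \ref{threeact} produce a gain, a contradiction.
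\end{proof}

\subsection{On the Size of the Gain}

For a compact set $P$ of full-support priors, let
\[
H(P)=\max_{p,q\in P}\ \max_{\omega,\omega'\in\Omega}\ \frac{p(\omega)/p(\omega')}{q(\omega)/q(\omega')}.
\]
This is the largest factor by which two priors disagree about the odds of two states. Its logarithm is the diameter of $P$ in Hilbert's projective metric \citep{birkhoff}, and $H(P)=1$ exactly when $P$ is a singleton. Below, payoffs are normalized so that $u_s\ge0$.

\begin{theorem}\label{bound}
If $u_s\ge0$ and all priors in $P_r$ have full support, then for every $P_s$,
\[
\Vs\le\Va\le H(P_r)\,\Vs.
\]
The factor is sharp. For every $H>1$ and $\epsilon>0$, there is a four-state game with a common set of priors $P$, of Euclidean diameter below $\epsilon$ and with $H(P)=H$, in which $u_s\in\{0,1\}$ depends only on the action, $\Va=1$, and $\Vs\le1/H+\epsilon$.
\end{theorem}

Thus the no-gain theorem holds approximately, uniformly over payoffs and over the numbers of states and actions, when the priors nearly agree about odds. Closeness in Euclidean distance gives no such guarantee: the gain can then be almost the entire range of the sender's payoffs.

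\begin{proof}[Proof of the bound]
Let $\Pi$ be obedient and take $\mu$ as in \eqref{mix}. Let $a^*(\omega)$ be an action that is best for the receiver in state $\omega$. For $p\in P_r$, put $c(p)=\min_\omega p(\omega)/\bar p(\omega)$ and define the statistical experiment
\[
\pi^p(a|\omega)=\frac{c(p)\mu(\omega,a)}{p(\omega)}+\Bigl(1-\frac{c(p)\bar p(\omega)}{p(\omega)}\Bigr)\mathbf 1_{\{a=a^*(\omega)\}}.
\]
Then $p\otimes\pi^p$ is the sum of $c(p)\mu$ and a measure concentrated on the pairs $(\omega,a^*(\omega))$, so it is Bayes obedient. The correspondence that sends $p$ to the set of worst-case priors for $\pi^p$ has a closed graph and nonempty convex values. By Kakutani's theorem it has a fixed point $p$, and $\pi^p$ is obedient by Lemma \ref{obey}.

Let $z_k=\min_\omega p_k(\omega)/p(\omega)$. Since $u_s\ge0$, we have $s_{\pi^p}\ge c(p)\sum_k\lambda_kz_ks_{\pi_k}$ in every state. Hence $\Vs\ge c(p)\bigl(\sum_k\lambda_kz_k\bigr)U_s(\Pi)$. Finally,
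\[
\frac1{c(p)}=\max_\omega\frac{\bar p(\omega)}{p(\omega)}\le\sum_k\lambda_k\max_\omega\frac{p_k(\omega)}{p(\omega)}\le H(P_r)\sum_k\lambda_kz_k.\qedhere
\]
\end{proof}

Sharpness is proved in Appendix \ref{sharp}.

\subsection{On Heterogeneous Beliefs}

\citet{chengA} shows that the no-gain theorem survives when the players have different single priors. The next theorem, proved in Appendix \ref{hetproof}, finds all pairs of sets of priors for which it survives.

\begin{theorem}\label{hetero}
Fix $\Omega$, $P_s$, and $P_r$. Then $\Va=\Vs$ for all finite action sets and all payoff functions if and only if $P_r$ is partitional and every extreme point of $P_s$ is supported in a single cell of $P_r$.
\end{theorem}

If the receiver has a single prior, there is only one cell and the sender's beliefs are irrelevant. If $P_r$ is not partitional, the sender gains in some game whatever their beliefs. When $|\Omega|\ge3$, the proof shows that the sender's payoff in that game can be taken to be state independent.

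\section{Scope of the Results}\label{disc}

\paragraph{Standard Models of Prior Ambiguity.} Corollary \ref{cor} covers the $\epsilon$-contamination of a full-support prior for every $\epsilon\in(0,1)$, and every sufficiently small ball around such a prior. For these sets, the no-gain conclusion holds for all payoffs only when $|\Omega|=|A|=2$. The gains do not come from dynamic inconsistency, since the receiver always follows an ex-ante optimal plan.

\paragraph{What Is Not Determined.} Theorem \ref{bound} is sharp as a function of $H(P)$, but it does not give the largest gain for each individual $P$. Theorem \ref{hetero}, unlike Theorem \ref{main}, does not track the number of actions. Both players are MEU throughout, so the extension of \citet{chengA} to general uncertainty averse receivers is not pursued here.

\begin{appendices}
\numberwithin{equation}{section}

\section{The Games Used in Theorem \ref{main}}\label{games}

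\subsection{Two Actions: Proof of Lemma \ref{twoact}}

Write $D=D_{12}$, let $e_1,e_2$ be the unit vectors, and put $|x|=x_1+x_2$ and $x_3=1-|x|$ for $x\in\R^2$. For $r\in\R^2$, call $\min_{x\in D}x\cdot r$ the \emph{level} of $r$, and let $D(r)$ be the set of minimizers.

\paragraph{Reduction to the plane.} Given affine functions $L_0,L_1$ on $\R^2$ with $L_0(0)=0$, define a game with $A=\{0,1\}$ as follows. Set $u_a(i)=L_a(e_i)$ and $G(i)=A$ for $i=1,2$. Set $u_a(\omega)=L_a(0)$ and $G(\omega)=\{0\}$ in all other states. Then $p\cdot u_a=L_a(p(1),p(2))$.

Admissible experiments generate exactly the payoff vectors $(r,0,\dots,0)$ with $r$ in the rectangle $B$ whose opposite corners are $(L_a(e_1),L_a(e_2))$, $a=0,1$. Call $(r,x)$ \emph{stable} if
\[
r\in B,\qquad x\in D(r),\qquad \max\{L_0(x),L_1(x)\}\le x\cdot r.
\]
By Lemma \ref{obey} and \eqref{two}, an admissible experiment is obedient if and only if its $r$ belongs to a stable pair. For the same reason, the game separates on $\{1,2\}$ if there are a closed half-plane $Y$ and pairs $(r^1,x^1),(r^2,x^2)$ such that:
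\begin{enumerate}[(a)]
\item $r^1,r^2\in B\cap Y$ have the same level $v$, and $x^k\in D(r^k)$;
\item $L_0(\bar x)=L_1(\bar x)=v$, where $\bar x=(x^1+x^2)/2$;
\item no stable pair has $r\in Y$.
\end{enumerate}

\paragraph{Step 1: a first construction.} Suppose that $r^1,r^2$ have the same level $v$, that $x^k\in D(r^k)$, and that the ray from $0$ through $\bar x$ meets the interior of $D$. Write $\{s:s\bar x\in D\}=[s_*,s^*]$, so that $s_*<s^*$, and let $\theta=\max_k\bar x\cdot r^k$. I claim that (a)--(c) can be met if either
\begin{equation}\label{farnear}
\theta<0\ \text{ and }\ s^*>1,\qquad\text{or}\qquad v>0\ \text{ and }\ s^*=1.
\end{equation}
Let $Y=\{r:\bar x\cdot r\le\theta\}$. For a number $m$ to be chosen, let
\[
\varphi(x)=v+m\Bigl(\frac{|x|}{|\bar x|}-1\Bigr),\qquad L_0(x)=N(\bar x_2x_1-\bar x_1x_2)+v\frac{|x|}{|\bar x|},\qquad L_1=2\varphi-L_0 .
\]
Then (b) holds. Since $\bar x_1,\bar x_2>0$, (a) holds for large $N$.

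Suppose that (c) fails along a sequence $N\to\infty$, with stable pairs $(r_N,x_N)$. The set $D$ contains a disc of some radius $\delta>0$ centered at a point $s_0\bar x$ with $s_0>0$. Hence
\[
\min_D\varphi\le\varphi(x_N)\le x_N\cdot r_N\le s_0\theta-\delta\|r_N\|,
\]
so $r_N$ is bounded. Then $L_0(x_N)$ and $L_1(x_N)$ are bounded above and have a bounded sum, so both are bounded. Every limit point of $(r_N,x_N)$ therefore has the form $(r,s\bar x)$, with
\begin{equation}\label{lim}
s\bar x\in D(r),\qquad \bar x\cdot r\le\theta,\qquad v+m(s-1)\le s\,\bar x\cdot r .
\end{equation}
In the first case of \eqref{farnear}, $\bar x\cdot r<0$ forces $s=s^*>1$. This contradicts \eqref{lim} if we choose $m$ with $v+m(s^*-1)>0$. In the second case, choose $m<0$ with $v+m(s_*-1)>s_*\theta$, which excludes $s=s_*$. If $s>s_*$, minimality gives $\bar x\cdot r\le0$, whereas $v+m(s-1)\ge v>0$. This proves the claim.

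\paragraph{Step 2: the sets not covered by Step 1.} Let $e(y)=(1-y,y)$, and let $J$ be the open interval of those $y$ for which the ray through $e(y)$ meets the interior of $D$. On $J$, define $g(y)=1/\max\{s:se(y)\in D\}\ge1$. This function is convex, being a restriction of the gauge of $\co(D\cup\{0\})$. If $y'\mapsto n\cdot e(y')$ is a supporting line of $g$ at $y$, then $n\cdot x\le1$ on $D$, with equality at $e(y)/g(y)$. So $-n$ has level $-1$ and minimizer $e(y)/g(y)$.

Suppose that $g$ is not affine. Choose $y_0\in J$ such that $g$ is affine on no neighborhood of $y_0$, and choose $y^1<y_0<y^2$ close to $y_0$. Take supporting lines $n^k$ at $y^k$, and set $r^k=-n^k$ and $x^k=e(y^k)/g(y^k)$. The slopes of $g$ are locally bounded, so $n^k\cdot e(y)>0$ on $[y^1,y^2]$, which gives $\theta<0$. Also, $g$ lies strictly below its chord on $(y^1,y^2)$, which gives $s^*>1$. Step 1 applies.

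Suppose now that $g$ is affine. Let $b$ and $c$ be the limits of $e(y)/g(y)$ at the left and right ends of $J$. Then
\[
b,c\in D\subseteq\co\{0,b,c\},\qquad d:=b_1c_2-b_2c_1>0 .
\]
If each of $b$ and $c$ is a minimizer for some vector of positive level, rescale these vectors to level $1$. Step 1 then applies with $x^1=b$, $x^2=c$ and $s^*=1$. So assume that one of $b,c$ is a minimizer for no vector of positive level. After possibly exchanging states $1$ and $2$, which exchanges the roles of $b$ and $c$, one of the following holds:
\begin{enumerate}[(I)]
\item $b_1c_3>b_3c_1$;
\item $b_3=c_3=0$, and $c$ is a minimizer for no vector of positive level.
\end{enumerate}
Indeed, if (I) fails under both labelings, then $b_1c_3\le b_3c_1$ and $c_2b_3\le c_3b_2$. Multiplying gives $d\,b_3c_3\le0$, so one of $b_3,c_3$ is zero. Since $b_1,c_2>0$, the two inequalities force the other to be zero too.

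\paragraph{Step 3: a second construction.} Let $\beta=(-b_2,b_1)$ and $\gamma=(c_2,-c_1)$. Then $\beta\cdot b=\gamma\cdot c=0$ and $\beta\cdot c=\gamma\cdot b=d$. For $t>0$, take $r^1=t\beta$, $r^2=\gamma$, $x^1=b$ and $x^2=c$, so that $v=0$. Define $\chi(x)=x_3-(\bar x_3/\bar x_1)x_1$ and, for $N>0$,
\[
L_0(x)=\gamma\cdot x-\frac{d\,x_2}{b_2+c_2},\qquad
L_1(x)=t\Bigl(\beta\cdot x-\frac{d\,x_1}{b_1+c_1}\Bigr)+N\chi(x).
\]
Then (b) holds. The rectangle $B$ contains $r^1$ and $r^2$, and its upper right corner is $(\gamma_1,t\beta_2)$. Let $Y$ be the half-plane that contains this corner and whose boundary passes through $r^1$ and $r^2$. Then (a) holds, and
\[
B\cap Y=\co\{t\beta,\ \gamma,\ (\gamma_1,t\beta_2)\}\subseteq C\setminus\{0\},\qquad C=\{r:b\cdot r\ge0,\ c\cdot r\ge0\}.
\]
Write each $x\in D$ as $\xi b+\zeta c$ with $\xi,\zeta\ge0$ and $\xi+\zeta\le1$. Then
\begin{equation}\label{coord}
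L_0(x)=(\xi-\zeta)L_0(b),\qquad \chi(x)=(1-\xi-\zeta)-(\xi-\zeta)\chi(c).
\end{equation}
Here $L_0(b)>0$, and $\chi(c)=(b_1c_3-b_3c_1)/(b_1+c_1)$ is positive in case (I) and zero in case (II).

Let $S$ be the union of the sets $D(r)$ over $r\in C\setminus\{0\}$. It is compact, since we may normalize $\|r\|=1$. It contains no point of the open segment $(b,c)$. For if such a point minimized $r\in C\setminus\{0\}$, the level would be $b\cdot r=c\cdot r>0$, and an interior point of $D$ would give a smaller value.

Suppose that (c) fails for all $t$ and $N$. Fix $t$ and let $N\to\infty$. A limit point of stable pairs is a pair $(r,x)$ with $r\in B\cap Y$ and
\begin{equation}\label{lim2}
x\in S\cap D(r),\qquad \chi(x)\le0,\qquad L_0(x)\le x\cdot r .
\end{equation}
In case (II), \eqref{coord} gives $\xi+\zeta=1$, so $x\in\{b,c\}$. In that case $\chi=x_3\ge0$ on $D$, so the limit also satisfies $t(\beta\cdot x-d\,x_1/(b_1+c_1))\le x\cdot r$. The left side is positive at $x=c$, which (II) excludes. Hence $x=b$ in case (II).

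Now let $t\to0$ and pass to a limit point again. We obtain $(r,x)$ satisfying \eqref{lim2}, with $r=\kappa\gamma+\kappa'e_1$ for some $\kappa,\kappa'\ge0$, and with $x=b$ in case (II). In case (I), $\chi(x)\le0$ implies $\xi\ge\zeta$, with equality only at $\bar x\notin S$. So in both cases $\xi>\zeta$, and
\[
0<L_0(x)\le x\cdot r\le c\cdot r=\kappa'c_1 .
\]
Thus $\kappa',c_1>0$. Since $\gamma\cdot x\ge0$, we have $\kappa'x_1\le x\cdot r$, so $x_1\le c_1$. Then $\gamma\cdot x\ge0$ gives $x_2\le c_2$. In case (I), it follows that $\chi(x)\ge\chi(c)>0$, contradicting \eqref{lim2}. In case (II), it follows that $b\le c$, which is impossible because $|b|=|c|$ and $b\ne c$. So (c) holds for some $t$ and $N$. \qed

\subsection{Three Actions: Proof of Lemma \ref{threeact}}

Give the receiver zero payoffs outside states $1$ and $2$. Dividing the payoffs in state $i$ by $c_i>0$ has the same effect as dividing the $i$th coordinate of $D_{12}$ by $c_i$. We may therefore assume that $c=(1,1)$ and $b_1>b_2\ge0$. Fix $\lambda\in(0,1)$ so small that
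\[
k_0:=\frac{2\lambda(b_1-b_2)}{3(1-\lambda)}<\frac13,
\]
and put $\bar x=\lambda b+(1-\lambda)c$. In states $1$ and $2$, let
\[
u_0=(-2,1),\qquad u_1=(1,-2),\qquad u_2=\epsilon(-\bar x_2,\bar x_1),
\]
and let $G(\omega)=\{0,1\}$ in all states. An admissible experiment that recommends action $1$ with probabilities $\sigma=(\sigma_1,\sigma_2)$ has $r=(3\sigma_1-2,\,1-3\sigma_2)$. Take $\ell=-c\cdot r$ and $\theta=0$.

\paragraph{The ambiguous experiment.} Let $\pi_1$ have $\sigma=(\frac23,\frac13)$, and let $\pi_2$ have $\sigma=(\frac23+k,\frac13+k)$ with $0<k<\frac13$. Their payoff vectors are $0$ and $(3k,-3k)$. Both have $\ell=0$ and worst-case payoff $0$, attained at $b$ and $c$ respectively. Mix $(b,\pi_1)$ and $(c,\pi_2)$ with weights $\lambda$ and $1-\lambda$, and let $\mu_a\in\R^2$ be the mass of recommendation $a$ on the two states. Then
\[
\mu_1\cdot u_1=(1-\lambda)(k_0-k),\qquad \mu_0\cdot u_0+\mu_1\cdot u_1=0=(\mu_0+\mu_1)\cdot u_2 .
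\]
For small $\epsilon>0$, the linear equation $\mu_1\cdot u_1=\mu_1\cdot u_2$ has a solution $k$ close to $k_0$. With this $k$, we also have $\mu_0\cdot u_0=\mu_0\cdot u_2$. At $\epsilon=0$, $\mu_1$ is a positive multiple of $(2,1)$ and $\mu_0$ is a positive multiple of $(1,2)$. So the comparisons between actions $0$ and $1$ strictly favor obedience, and they still do for small $\epsilon$. By Lemma \ref{obey}, $\co\{\pi_1,\pi_2\}$ is obedient.

\paragraph{Statistical experiments.} Suppose that, along a sequence $\epsilon\to0$, some admissible obedient experiment has $c\cdot r\le0$. Let $x\in[b,c]$ be the worst-case prior given by Lemma \ref{obey}. Obedience is at least as good as always choosing action $2$, so $x\cdot u_2\le x\cdot r\le c\cdot r\le0$. Since $\bar x\cdot u_2=0<c\cdot u_2$, this forces $x\in[b,\bar x]$. Then $b$ is also a minimizer, and
\[
b\cdot u_2\le x\cdot u_2\le b\cdot r\le c\cdot r\le0 .
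\]
As $b$ and $c$ are linearly independent, $r\to0$ and $\sigma\to(\frac23,\frac13)$. Recommendation $0$ must be at least as good as action $2$. In the limit this requires $\frac23(x_2-x_1)\ge0$, which is false everywhere on $[b,\bar x]$. So the game separates for small $\epsilon$. \qed

\section{Sharpness in Theorem \ref{bound}}\label{sharp}

The states are $g,h,1,2$. For small $\epsilon>0$, define $\gamma,\gamma'>0$ by $\gamma+\gamma'=1-2\epsilon$ and $\gamma/\gamma'=H\epsilon/(1-3\epsilon)$. Note that $\gamma>\epsilon$. Let $P$ be the convex hull of
\begin{gather*}
p^*=(\epsilon,\ 1-3\epsilon,\ \epsilon,\ \epsilon),\\
p^1=(\gamma,\ \gamma',\ (1-\eta)\epsilon,\ (1+\eta)\epsilon),\qquad p^2=(\gamma,\ \gamma',\ (1+\eta)\epsilon,\ (1-\eta)\epsilon).
\end{gather*}
The maximum that defines $H(P)$ is attained at extreme points. The ratio $p^1/p^*$ is above $1$ at $g$ and below $1$ at $h$, and the quotient of these two ratios is $H$. So we can fix $\eta>0$ small enough that $H(P)=H$ and $\varrho:=(1+\eta)/(1-\eta)\le\frac98$. The diameter of $P$ tends to $0$ with $\epsilon$.

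An action consists of an index $k\in\{0,1,2\}$ and a decision to approve or reject. The sender receives $1$ from approval and $0$ otherwise. In states $1$ and $2$, the receiver's payoff depends only on the index, and equals $(-2,1)$, $(1,-2)$, $(0,0)$ for $k=0,1,2$. In states $g$ and $h$, it depends only on the decision. It equals $(K+\delta/\gamma,\,-\delta/\gamma')$ after approval and $(K,0)$ after rejection, where $K(\gamma-\epsilon)=\frac{13}7\eta\epsilon$ and $\delta>0$ is small. Uniformly over experiments,
\begin{equation}\label{trig}
(p^1-p^*)\cdot r_\pi=\eta\epsilon\Bigl(\tfrac{13}7-r_\pi(1)+r_\pi(2)\Bigr)+O(\delta).
\end{equation}
The same holds for $p^2$ with states $1$ and $2$ exchanged.

\paragraph{Statistical experiments.} Let $p\otimes\pi$ be Bayes obedient, with $p\in P$. Let $y_i$ and $z_i$ be the probabilities of indices $1$ and $2$ in state $i$. The deviations from index $1$ to $2$ and from index $2$ to $0$ give $y_2\le\varrho y_1/2$ and $z_2\le2\varrho z_1$. Hence
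\[
r_\pi(2)\ge\tfrac23(1-y_2-z_2)-2y_2\ge\tfrac23-\tfrac43\varrho(y_1+z_1)\ge-\tfrac56 .
\]
Since $r_\pi(1)\le1$, this and the symmetric argument give $|r_\pi(1)-r_\pi(2)|\le\frac{11}6<\frac{13}7$. By \eqref{trig}, for small $\delta$, $p^*$ is the unique worst-case prior for every obedient $\pi$. Under $p^*$, obedience of approval requires $(1-3\epsilon)\pi(\text{approve}|h)/\gamma'\le\epsilon/\gamma$. So $\pi(\text{approve}|h)\le1/H$, and $\Vs\le1/H+3\epsilon$.

\paragraph{The ambiguous experiment.} Let $\pi_1$ and $\pi_2$ always recommend approval, with index $1$ in states $g$ and $h$. Put $y=(2-1/\varrho)/3$. In states $1$ and $2$, let $\pi_1$ recommend index $1$ with probabilities $(1,\,1-y)$, and let $\pi_2$ do so with probabilities $(y,\,0)$. Otherwise both recommend index $0$.

The receiver's payoffs in states $1$ and $2$ are $(1,-1/\varrho)$ under $\pi_1$ and $(-1/\varrho,1)$ under $\pi_2$. Since $1+1/\varrho\ge\frac{17}9>\frac{13}7$, \eqref{trig} shows that, for small $\delta$, $p^1$ is a worst-case prior for $\pi_1$ and $p^2$ is one for $\pi_2$. The two worst-case payoffs are equal by symmetry.

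Consider the equal mixture of $p^1\otimes\pi_1$ and $p^2\otimes\pi_2$. Because $1/\varrho+y=2(1-y)$, the masses on states $1$ and $2$ are proportional to $(2,1)$ for index $1$ and to $(1,2)$ for index $0$. So the recommended index is optimal. The masses on $g$ and $h$ are $(\gamma,\gamma')$ for index $1$ and zero for index $0$, so approval is optimal. By Lemma \ref{obey}, $\co\{\pi_1,\pi_2\}$ is obedient, and $\Va=1$. Taking $\epsilon$ small completes the proof. \qed

\section{Proof of Theorem \ref{hetero}}\label{hetproof}

Sufficiency was shown in the partitional case of the proof of Theorem \ref{main}, which used only that every extreme point of $P_s$ is supported in one cell. Necessity has two cases.

\subsection{The Receiver's Set Is Not Partitional}

Products and quotients of vectors are taken state by state, and $e_\omega$ is the unit vector of state $\omega$. Let $W$ be the linear span of $P_r$. Fix $\bar p$ in the relative interior of $P_r$; it has full support.

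\paragraph{Step 1: a choice of prior.} There are $p^1\in P_r$ and $z\in\R^\Omega$ such that
\[
\min_{p\in P_r}p\cdot z=p^1\cdot z=0\qquad\text{and}\qquad y:=p^1z/\bar p\notin W^\perp .
\]
Suppose not. Taking $z\in W^\perp$ shows that $pp^1/\bar p\in W$ for all $p,p^1\in P_r$. So $W/\bar p$ is a subalgebra of $\R^\Omega$ that contains the constants. It therefore consists of the functions that are constant on the cells of some partition $E_1,\dots,E_m$. Hence $P_r$ is a full-dimensional subset of the simplex $Q=\co\{\bar p(\cdot|E_j):j=1,\dots,m\}$.

As $P_r\ne Q$, some relative boundary point $p^1$ of $P_r$ lies in the relative interior of $Q$. A supporting hyperplane at $p^1$ gives a nonzero $z$, constant on cells, with $\min_{P_r}p\cdot z=p^1\cdot z=0$. Then $y$ is nonzero and constant on cells, so $y\notin W^\perp$, a contradiction.

Since $\bar p\cdot y=0$, the function $p\mapsto p\cdot y$ is not constant on $P_r$. Write $\bar p=\lambda p^1+(1-\lambda)p^2$ with $p^2\in P_r$ and $\lambda\in(0,1)$.

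\paragraph{Step 2: the game.} Choose a state $\omega_0$ as follows. If $W\ne\R^\Omega$, take $e_{\omega_0}\notin W$. If $W=\R^\Omega$ and $|\Omega|\ge3$, take $\omega_0$ such that $y$ is not constant on $\Omega\setminus\{\omega_0\}$. Otherwise take any state. Define
\[
d=e_{\omega_0}-\bar p(\omega_0)\mathbf 1,\qquad \bar\sigma=\tfrac12\mathbf 1+\delta e_{\omega_0},\qquad \sigma^2=\bar\sigma-\epsilon\lambda y/d,\qquad \sigma^1=\sigma^2+\epsilon z/d .
\]
Let $\nu_1$ and $\nu_0$ be the priors proportional to $\bar p\bar\sigma$ and $\bar p(1-\bar\sigma)$. Both lie on the line through $\bar p$ and $e_{\omega_0}$, and $\nu_0\cdot d<0<\nu_1\cdot d$. Fix $\delta\in(0,\frac12)$, small enough that $\nu_0$ and $\nu_1$ are in the relative interior of $P_r$ if $W=\R^\Omega$.

Let $u_0=-\sigma^2d$ and $u_1=u_0+d$. As $\epsilon\to0$,
\[
(\bar p\bar\sigma)\cdot u_1\ \longrightarrow\ \bigl(\bar p\bar\sigma(1-\bar\sigma)\bigr)\cdot d=-\delta^2\bar p(\omega_0)(1-\bar p(\omega_0))\ne0 .
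\]
Fix $\epsilon>0$ so small that $\nu_1\cdot u_1\ne0$ and $\sigma^1,\sigma^2\in[0,1]^\Omega$. For each $a\in\{0,1\}$ and each $\omega$, add two actions with payoffs $u_a\pm\eta(e_\omega-\nu_a(\omega)\mathbf 1)$. For small $\eta>0$, action $a$ is optimal at the posterior $\nu_a$ and at no other posterior. Let $G(\omega)=\{0,1\}$ in all states.

Identify an admissible experiment with its probabilities $\sigma$ of recommending action $1$, so that $r_\sigma=(\sigma-\sigma^2)d$. Then $r_{\sigma^1}=\epsilon z$, $r_{\sigma^2}=0$, and $r_{\bar\sigma}=\epsilon\lambda y$. Both $\sigma^1$ and $\sigma^2$ have worst-case payoff $0$, attained at $p^1$ and $p^2$ respectively. Moreover $\lambda p^1\sigma^1+(1-\lambda)p^2\sigma^2=\bar p\bar\sigma$, so their mixture has posteriors $\nu_0$ and $\nu_1$. By Lemma \ref{obey}, $\co\{\sigma^1,\sigma^2\}$ is obedient.

\paragraph{Step 3: statistical experiments.} Let $\sigma$ be admissible and obedient, with the worst-case prior $p$ given by Lemma \ref{obey}. Its posteriors must be $\nu_0$ and $\nu_1$, so for some $w\in[0,1]$,
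\[
p=(1-w)\nu_0+w\nu_1,\qquad \sigma=w\nu_1/p .
\]
In particular, $\sigma$ is constant on $\Omega\setminus\{\omega_0\}$.

If $W\ne\R^\Omega$, then $p\in W$ forces $p=\bar p$ and $\sigma=\bar\sigma$. But the relative interior point $\bar p$ cannot minimize $p\cdot y$, which is not constant on $P_r$. If $W=\R^\Omega$, then $p$ is in the relative interior of $P_r$, so $r_\sigma$ is a constant vector. Since $r_\sigma-\epsilon\lambda y=(\sigma-\bar\sigma)d$ is constant off $\omega_0$, this is impossible when $|\Omega|\ge3$.

So for $|\Omega|\ge3$, no admissible statistical experiment is obedient. The payoff $u_s=\mathbf 1_{\{a\in\{0,1\}\}}$ then gives $\Va=1>\Vs$, because $\Vs$ is attained and $P_s$ contains a full-support prior.

Let $|\Omega|=2$, so that $W=\R^\Omega$. Both coordinates of $\sigma$ increase strictly in $w$, and the coordinates of $d$ have opposite signs. So at most one $w$ makes $r_\sigma$ constant. If none does, we conclude as above. Otherwise the constant is
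\[
v^*=(1-w)\nu_0\cdot u_0+w\,\nu_1\cdot u_1 .
\]
This affine function of $w$ is nonzero at $w=1$, and it vanishes at the value of $w$ for which $p=\bar p$. At that value $r_\sigma=\epsilon\lambda y$ is not constant, so $v^*\ne0$. Since $p^1\cdot z=0$, some state $\omega$ has $v^*z(\omega)\le0$. The function $\ell(\sigma)=-v^*r_\sigma(\omega)$ is nonnegative at $\sigma^1$ and $\sigma^2$, and negative at any admissible obedient statistical experiment. The game thus separates on $\{\omega\}$, and Lemma \ref{sender} gives a gain.

\subsection{The Receiver's Set Is Partitional}

Suppose that some extreme point of $P_s$ charges two cells. By Straszewicz's theorem, so does some exposed point. Thus there are linked states $1\in E_1$ and $2\in E_2$. In these states let
\[
u_0=(-1,1),\qquad u_1=(1,-1),\qquad u_2=(2,-3),\qquad u_3=(-3,2),
\]
with the $i$th coordinate divided by $\rho_i(i)$. Let all the receiver's payoffs be $0$ on the rest of $E_1\cup E_2$, and $2$ on the other cells. Take $G(\omega)=\{0,1\}$.

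For an admissible $\pi$, let $x_1=\pi(1|1)$ and $x_2=\pi(0|2)$, and take $\ell=x_1+x_2$. Then $\rho_i\cdot r_\pi=2x_i-1$ for $i=1,2$, and every worst-case prior has the form $w\rho_1+(1-w)\rho_2$. If $\pi$ is obedient with this prior, the deviations from action $1$ to $2$ and from action $0$ to $3$ give
\[
wx_1\le2(1-w)(1-x_2),\qquad (1-w)x_2\le2w(1-x_1).
\]
If $w=1$, then $x_1=0$, so action $0$ is recommended in state $1$ and would not be obeyed. The case $w=0$ is symmetric. Hence $0<w<1$, which forces $x_1=x_2$. Adding the two inequalities gives $x_1\le\frac23$, so $\ell\le\frac43$.

The experiments with $x=(\frac23,1)$ and $x=(1,\frac23)$ both have $\ell=\frac53$ and worst-case payoff $\frac13$, attained at $\rho_1$ and $\rho_2$ respectively. In their equal mixture, the masses on states $1$ and $2$, divided by $\rho_1(1)$ and $\rho_2(2)$, are proportional to $(2,1)$ for action $1$ and to $(1,2)$ for action $0$. This mixture is Bayes obedient. So the game separates on $\{1,2\}$, and Lemma \ref{sender} gives a gain. \qed

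\end{appendices}
\end{document}
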